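\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,booktabs,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\pdeg}{\mathrm{pdeg}}

\begin{document}

\title{The Polar Degree of Totally Hessian Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A form is totally Hessian if its Hessian determinant is a nonzero multiple of a power of the form. Ciliberto, Russo and Simis asked whether such a form must be homaloidal. We prove that this is so for cubics in any number of variables, and we classify all cubics whose Hessian vanishes only where the cubic does. Exactly five of them are totally Hessian: the monomial $x_1x_2x_3$ and the four cubics attached to the Severi varieties. In arbitrary degree, we give a positive answer for irreducible forms whose dual variety has the least possible dimension, and we show that these are the norms of simple Jordan algebras. As applications, we determine the cubic forms that define affine spheres or Einstein metrics, in every signature. The general question remains open in degree at least four.
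\end{abstract}

\maketitle

\section{Introduction}

Inverting a gradient map is a basic problem in birational geometry and in statistical estimation. The Hessian determinant decides whether this can be done locally. In this paper we ask when it also decides the global problem.

Let $f\in\bC[x_1,\ldots,x_n]$ be a form of degree $d$, where $n,d\geq 2$. We write $\nabla f$ for its gradient, $H_f$ for its Hessian matrix, and $h(f)=\det H_f$ for its Hessian. The hypersurface defined by $f$ is $V(f)\subset\bP^{n-1}$, and its complement is $U_f$. Given $u\in\bC^n$, consider the equations
\begin{equation}\label{eq:likelihood}
\frac{\nabla f(x)}{f(x)}\,=\,u .
\end{equation}
They are the likelihood equations of an exponential family with log-partition function $-\log f$; see \cite{MSUZ16}.

\begin{definition}
The \emph{polar degree} $\pdeg(f)$ is the number of solutions of \eqref{eq:likelihood} for generic $u$. The form $f$ is \emph{homaloidal} if $\pdeg(f)=1$. It is \emph{totally Hessian} if
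\[
h(f)^d\,=\,c\,f^{\,n(d-2)}\qquad\text{for some }c\in\bC^* .
\]
\end{definition}

For background on polar degrees we refer to \cite{Dol00,DP03,Huh14}. The classical totally Hessian forms, such as determinants and Pfaffians, are relative invariants of regular prehomogeneous vector spaces, and they are homaloidal. Ciliberto, Russo and Simis \cite[Remark 3.5]{CRS08} asked whether every totally Hessian form is homaloidal, and whether all examples are prehomogeneous. The Clifford quartics of Kogiso and Sato \cite{KS16} show that prehomogeneity fails in degree four, but these forms are still homaloidal. Over the real numbers, totally Hessian forms were studied by Fox \cite{Fox16} as a source of affine spheres.

The closest earlier result on cubics is due to Etingof, Kazhdan and Polishchuk \cite{EKP02}; see also \cite{CS13}. They classified the cubics whose multiplicative Legendre transform is a polynomial. That hypothesis already provides a global inverse of the gradient. We need only the local hypothesis on the Hessian. Our main result is Theorem~\ref{thm:cubics}, which specializes to the following statement.

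\begin{theorem}[Main result]\label{thm:intro}
Every totally Hessian cubic is homaloidal. Up to a linear change of coordinates, there are five such cubics: $x_1x_2x_3$, the determinant of a symmetric $3\times3$ matrix, the determinant of a $3\times 3$ matrix, the Pfaffian of a skew-symmetric $6\times 6$ matrix, and the Cartan cubic in $27$ variables.
\end{theorem}

Both questions therefore have a positive answer in degree three. In higher degree we do not obtain a complete answer. We settle one case, in which the dual variety of $V(f)$ is as small as possible (Theorem~\ref{thm:dual}). We begin with a pair of cubics that shows the mechanism.

\begin{example}\label{ex:intro}
The determinant of a symmetric $3\times3$ matrix is
\[
f\,=\,x_1x_2x_3+2x_4x_5x_6-x_1x_4^2-x_2x_5^2-x_3x_6^2 ,
\]
and $h(f)=-16f^2$. The equations \eqref{eq:likelihood} ask for the concentration matrix of a trivariate Gaussian with given covariance matrix. They are solved by inverting a matrix, so $\pdeg(f)=1$.

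Now take $f=x_1x_2x_3+x_4x_5x_6$, for which $h(f)=4x_1x_2\cdots x_6$. A generic vector is a sum $a+b$, where $a$ is supported on the first three coordinates and $b$ on the last three. The gradients at $a+b$ and $a-b$ agree, and $\pdeg(f)=2$. Both $a$ and $b$ are zeros of the Hessian, and $f(a+b)=f(a)+f(b)$. We will see that for a cubic, every additional solution of \eqref{eq:likelihood} comes from a decomposition with these two properties.
\end{example}

Section~\ref{sec:prelim} collects facts on polar maps and proves a criterion for a form to be the norm of a Jordan algebra. The classification of cubics is in Section~\ref{sec:cubics}. Section~\ref{sec:dual} treats forms with small dual variety, and Section~\ref{sec:real} contains the applications to affine spheres and Einstein metrics. In Section~\ref{sec:higher} we explain which parts of the argument survive in higher degree.

\section{Preliminaries}\label{sec:prelim}

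We first relate the Hessian to the polar map and to the Legendre transform. We then introduce the inverse of the Hessian matrix of $\log f$, and show that it defines a Jordan algebra whenever its entries are polynomials. Vectors are columns, and $\langle x,y\rangle=x^Ty$.

\subsection{Polar maps}

The \emph{polar map} $\varphi_f:\bP^{n-1}\dashrightarrow\bP^{n-1}$ sends $[x]$ to $[\nabla f(x)]$. The left side of \eqref{eq:likelihood} is homogeneous of degree $-1$, so $\pdeg(f)$ is the degree of $\varphi_f$. Euler's identities read
\begin{equation}\label{eq:euler}
\langle x,\nabla f\rangle=d\,f,\qquad H_f\,x=(d-1)\nabla f .
\end{equation}
By the first, $\varphi_f$ is a morphism on $U_f$. By the second, it is \'etale at $[x]\in U_f$ if and only if $h(f)(x)\neq0$.

\begin{definition}
The form $f$ is \emph{unramified} if $h(f)$ has no zero in $U_f$. Equivalently, $h(f)$ divides a power of $f$.
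\end{definition}

A totally Hessian form is unramified, and for irreducible forms the two notions agree. The form $g$ in the next statement is the multiplicative Legendre transform of \cite{EKP02}.

\begin{proposition}\label{prop:legendre}
If $f$ is irreducible, unramified and homaloidal, then there is a form $g$ of degree $d$ such that
\begin{equation}\label{eq:legendre}
g(\nabla f)=f^{\,d-1}\qquad\text{and}\qquad(\nabla g)(\nabla f)=f^{\,d-2}\,x .
\end{equation}
\end{proposition}

\begin{proof}
The morphism $\varphi_f:U_f\to\bP^{n-1}$ is \'etale and birational, so it is an open embedding by Zariski's main theorem. Its image $U'$ is affine. Hence the complement of $U'$ is nonempty and of pure codimension one. Let $g_1,\ldots,g_s$ be irreducible forms defining its components.

The divisor of a unit on $U_f$ is a multiple of $V(f)$ and has degree zero. Thus all units on $U_f$ are constant. If $s\geq2$, then $g_1^{\deg g_2}/g_2^{\deg g_1}$ is a nonconstant unit on $U'\cong U_f$. So $s=1$, and we put $g=g_1$. The class groups of $U_f$ and $U'$ are $\bZ/d\bZ$ and $\bZ/(\deg g)\bZ$. It follows that $\deg g=d$.

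The form $g(\nabla f)$ has degree $d(d-1)$ and no zero in $U_f$. After rescaling $g$, it equals $f^{d-1}$. Differentiating and using \eqref{eq:euler}, we get
\[
H_f\cdot(\nabla g)(\nabla f)=(d-1)f^{\,d-2}\nabla f=f^{\,d-2}H_f\,x .
\]
Since $h(f)\neq 0$, we may cancel $H_f$.
\end{proof}

\subsection{The inverse Hessian}

Assume that $h(f)$ is not identically zero. Put $j=\nabla f/f$. Its Jacobian matrix is $j'=H_f/f-jj^T$. The matrix determinant lemma and \eqref{eq:euler} give
\begin{equation}\label{eq:logdet}
\det j'\,=\,-\frac{h(f)}{(d-1)f^{\,n}} .
\end{equation}
We define $P=-(j')^{-1}$. Multiplying out with the help of \eqref{eq:euler}, one finds
\begin{equation}\label{eq:P}
P(x)=\frac{xx^T}{d-1}-f(x)H_f(x)^{-1}\qquad\text{and}\qquad P(x)\,j(x)=x .
\end{equation}
Thus $P$ is a symmetric matrix whose entries are rational functions, homogeneous of degree two.

\subsection{Jordan algebras}

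Consider a finite-dimensional commutative algebra over $\bC$ with unit, and let $L_x$ denote multiplication by $x$. It is a \emph{Jordan algebra} if $L_x$ commutes with $L_{x^2}$ for all $x$. We use the following standard facts \cite{Jac68,FK94}.

An element $x$ is invertible if and only if the operator $2L_x^2-L_{x^2}$ is invertible. Adding an element of the radical to $x$ does not affect its invertibility. If the radical is zero, then the algebra is a product of simple algebras. In a simple algebra, the noninvertible elements are the zeros of an irreducible form, the \emph{norm}, and the norm has nonzero Hessian. Table~\ref{tab:norms} lists the norms of degree at least two. In each case the dual variety of $V(f)$ is the variety of elements of rank one.

\begin{table}[h]
\centering
\begin{tabular}{@{}lccc@{}}
\toprule
norm $f$ & degree & $n$ & $\dim V(f)^\vee$\\
\midrule
nondegenerate quadric & $2$ & $\geq3$ & $n-2$\\
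symmetric $d\times d$ determinant & $d\geq3$ & $d(d+1)/2$ & $d-1$\\
$d\times d$ determinant & $d\geq3$ & $d^2$ & $2d-2$\\
$2d\times2d$ Pfaffian & $d\geq3$ & $d(2d-1)$ & $4d-4$\\
Cartan cubic & $3$ & $27$ & $16$\\
\bottomrule
\end{tabular}
\medskip
\caption{Norms of simple complex Jordan algebras.}\label{tab:norms}
\end{table}

Recovering a Jordan algebra from the Hessian of a logarithm is an idea that goes back to Koecher; see \cite{FK94}. In the real positive definite setting, Casalis \cite{Cas91} showed that a homogeneous quadratic inverse Hessian comes from a Euclidean Jordan algebra. The following version needs no positivity.

\begin{proposition}\label{prop:jordan}
Suppose that $h(f)\neq0$ and that the entries of $P$ are polynomials. Let $P(x,y)$ be the symmetric bilinear map with $P(x,x)=P(x)$, and fix $e$ with $f(e)=1$.
\begin{enumerate}
\item The map $j$ is injective on $\{f\neq0\}$. In particular, $f$ is homaloidal.
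\item The product $xy=P(x,y)\,j(e)$ makes $\bC^n$ a Jordan algebra with unit $e$.
\item If $f$ is irreducible, then this algebra is simple and its norm is $f$.
\end{enumerate}
\end{proposition}

\begin{proof}
The identities $Pj'=-I$ and $P(x)j(x)=x$ hold wherever $f\neq0$. Differentiating the second in the direction $y$ gives $2P(x,y)j(x)-y=y$. That is,
\begin{equation}\label{eq:key}
P(x,y)\,j(x)=y\qquad\text{whenever }f(x)\neq0 .
\end{equation}
If $j(x)=j(y)$, then $y=P(x,y)j(x)=P(y,x)j(y)=x$. This proves (1).

For (2), put $\varepsilon=j(e)$ and $B=P(e)^{-1}$. The product is commutative, and $e$ is a unit by \eqref{eq:key}. Since the matrix $P(x,z)$ is symmetric, \eqref{eq:key} also gives
\[
\langle j(x),L_zx\rangle=\langle P(x,z)j(x),\varepsilon\rangle=\langle z,\varepsilon\rangle .
\]
The right side does not depend on $x$. Hence $\gamma=\exp(tL_z)$ multiplies $f$ by a constant, and therefore $P(\gamma x)=\gamma P(x)\gamma^T$. We differentiate at $t=0$ and polarize:
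\begin{equation}\label{eq:equivariance}
P(za,b)+P(a,zb)=L_zP(a,b)+P(a,b)L_z^T .
\end{equation}
Take $a=b=e$ and apply both sides to $\varepsilon$. This yields $2z=z+P(e)L_z^T\varepsilon$, so $L_z^T\varepsilon=Bz$. Now apply \eqref{eq:equivariance} to $\varepsilon$ for arbitrary $a$ and $b$. With the notation $\{a,z,b\}=P(a,b)Bz$, the result is
\begin{equation}\label{eq:triple}
\{a,z,b\}=(za)b+a(zb)-z(ab).
\end{equation}
For $b=e$ this says that $L_a=P(a,e)B$. Hence $BL_a$ is symmetric. In other words, every $L_a$ is self-adjoint for the nondegenerate symmetric form $B$.

Next apply \eqref{eq:equivariance} with $a=b=x$ to the vector $Bx$. Since $L_z^TB=BL_z$, we obtain
\[
2\{zx,x,x\}=z\{x,x,x\}+\{x,zx,x\}.
\]
By \eqref{eq:triple}, we have $\{w,x,x\}=L_{x^2}w$ and $\{x,w,x\}=(2L_x^2-L_{x^2})w$. Writing $x^3=x\,x^2$, we conclude that
\[
3L_{x^2}L_x=L_{x^3}+2L_x^3 .
\]
The right side is self-adjoint, and the adjoint of $L_{x^2}L_x$ is $L_xL_{x^2}$. So $L_x$ and $L_{x^2}$ commute, which proves (2).

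For (3), note that $2L_x^2-L_{x^2}=P(x)B$. The form $\det P$ has degree $2n$ and no zero in $U_f$. As $f$ is irreducible, $\det P$ is a constant times a positive power of $f$. Thus the noninvertible elements are exactly the zeros of $f$.

Let $r$ lie in the radical. Translation by $r$ preserves the zero set of $f$, so $f(x+r)$ is a constant multiple of $f(x)$. Comparing terms of degree $d$ shows that $f(x+r)=f(x)$. Then $H_f\,r=0$, and $h(f)\neq 0$ forces $r=0$. Hence the algebra is a product of simple algebras. Each factor contributes a different irreducible component to the set of noninvertible elements. So there is only one factor, and its norm is proportional to $f$. Both forms take the value $1$ at $e$.
\end{proof}

\section{Polar degree and the Hessian of a cubic}\label{sec:cubics}

We now state the full classification.

\begin{theorem}\label{thm:cubics}
For a cubic form $f$ in $n\geq2$ variables, the following are equivalent.
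\begin{enumerate}
\item[(a)] The form $f$ is unramified.
\item[(b)] The polar map restricts to an open embedding of $U_f$.
\item[(c)] After a linear change of coordinates, $f$ is
\[
x_1(x_2^2+\cdots+x_n^2),\qquad x_1(x_1x_2+x_3^2+\cdots+x_n^2),
\]
or one of the four cubics in Table~\ref{tab:norms}.
\end{enumerate}
\end{theorem}

Write $f(x)=T(x,x,x)$, where $T$ is a symmetric trilinear form. Then
\[
\nabla f(x)=3\,T(x,x,\cdot)\qquad\text{and}\qquad H_f(x)=6\,T(x,\cdot,\cdot).
\]
A \emph{splitting} of a vector $x$ is an unordered pair $\{a,b\}$ of nonzero vectors with $x=a+b$ and $T(a,b,\cdot)=0$.

The next proof starts from the midpoint argument for quadratic maps, which is the standard proof of Wang's theorem on the Jacobian problem in degree two \cite{Wan80,BCW82}. In our setting the Jacobian has zeros, so that argument alone does not give injectivity. The additional point is that both summands of a splitting lie on the Hessian, and that $f$ is additive on them.

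\begin{proposition}\label{prop:splitting}
Let $f$ be a cubic and let $[x]\in U_f$. The points $[y]\neq[x]$ with $\nabla f(y)\neq 0$ and $\varphi_f([y])=\varphi_f([x])$ are in bijection with the splittings of $x$. Every splitting $\{a,b\}$ of $x$ satisfies
\begin{equation}\label{eq:additive}
h(f)(a)=h(f)(b)=0\qquad\text{and}\qquad f(x)=f(a)+f(b).
\end{equation}
\end{proposition}

\begin{proof}
Such a point has a representative $y$ with $\nabla f(y)=\nabla f(x)$. This representative is unique up to sign, and $y\neq\pm x$. Put $a=(x+y)/2$ and $b=(x-y)/2$. These vectors are nonzero, and changing the sign of $y$ exchanges them. The identity
\[
\nabla f(a+b)-\nabla f(a-b)=12\,T(a,b,\cdot)
\]
shows that $\{a,b\}$ is a splitting. Conversely, it shows that a splitting gives a vector $y=a-b$ with $\nabla f(y)=\nabla f(x)$ and $y\neq\pm x$. This $y$ is not proportional to $x$, because $\nabla f(x)\neq0$.

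For a splitting we have $H_f(a)\,b=H_f(b)\,a=0$, so both matrices are singular. Moreover, $T(a,a,b)=T(a,b,b)=0$, so $f(a+b)=f(a)+f(b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubics}]
Assume (a), and suppose that some $x$ with $f(x)\neq0$ has a splitting $\{a,b\}$. The Hessian vanishes at $a$ and $b$, so $f(a)=f(b)=0$. Then \eqref{eq:additive} gives $f(x)=0$, a contradiction. By Proposition~\ref{prop:splitting}, the \'etale morphism $\varphi_f:U_f\to\bP^{n-1}$ is injective. This proves (b). Conversely, an open embedding is \'etale, so (b) implies (a).

We next compare (a) and (c) for irreducible $f$. If $f$ is unramified, then it is homaloidal by (b). Proposition~\ref{prop:legendre} provides a cubic $g$ with $(\nabla g)(\nabla f)=f\,x$. Differentiating gives
\[
H_g(\nabla f)\,H_f=fI+x\,(\nabla f)^T .
\]
We multiply on the right by $H_f^{-1}$ and use \eqref{eq:euler}. This gives $H_g(\nabla f)=fH_f^{-1}+xx^T/2$. By \eqref{eq:P},
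\[
P(x)=xx^T-H_g(\nabla f(x)),
\]
which has polynomial entries. By Proposition~\ref{prop:jordan}, $f$ is one of the cubics in Table~\ref{tab:norms}. Conversely, these four cubics are totally Hessian. This is classical, and it also follows from Theorem~\ref{thm:dual}, whose proof does not use this section.

Finally, let $f=\ell q$, where $\ell$ is linear and $q$ is a possibly reducible quadric. If $\ell$ vanishes on a nonzero vector in the radical of $q$, then $h(f)=0$. Otherwise the radical has dimension at most one, and there are three cases. Put $\sigma=x_2^2+\cdots+x_n^2$.

If the radical is a line, then it is complementary to $\ker\ell$. In suitable coordinates,
\begin{equation}\label{eq:case1}
f=x_1\sigma,\qquad h(f)=-2^nx_1^{n-2}\sigma .
\end{equation}
If $q$ is nondegenerate and $\ell$ is isotropic for the dual quadric, then in suitable coordinates
\begin{equation}\label{eq:case2}
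f=x_1(x_1x_2+x_3^2+\cdots+x_n^2),\qquad h(f)=-2^nx_1^n .
\end{equation}
Both forms are unramified. In the remaining case we may take
\[
f=x_1(x_1^2+\sigma),\qquad h(f)=2^nx_1^{n-2}(3x_1^2-\sigma).
\]
At a point with $x_1=1$ and $\sigma=3$, the Hessian vanishes and $f$ does not. So this form is not unramified.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
A totally Hessian cubic is unramified. By Theorem~\ref{thm:cubics}, it is homaloidal and appears in (c). The four irreducible cubics in (c) are totally Hessian. In \eqref{eq:case1}, the equation $h(f)^3=cf^n$ holds exactly when $n=3$, and then $f$ is a product of three independent linear forms. In \eqref{eq:case2} it never holds, since $f$ is not a power of $x_1$.
\end{proof}

\begin{corollary}
Let $f$ be an irreducible cubic that is not equivalent to a form in Table~\ref{tab:norms}. If $h(f)\neq0$, then the Hessian hypersurface has a component other than $V(f)$.
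\end{corollary}

\section{Small Dual Varieties}\label{sec:dual}

In this section $f$ is irreducible of any degree $d\geq2$, and $m$ is the dimension of the dual variety $V(f)^\vee$. We use a theorem of B.~Segre \cite{Seg51}; see also \cite[Chapter 1]{GKZ94}. It states that the matrix $H_f$ has rank $m+2$ at a general point of $V(f)$.

The inequality below appears in Zak's work \cite{Zak04}. For smooth dual varieties, the description of the case of equality is part of the complete divisibility conjecture of Russo and Zak; see \cite{FL24}. We assume no smoothness, but we say nothing about forms with vanishing Hessian.

\begin{theorem}\label{thm:dual}
Let $f$ be irreducible with $h(f)\neq0$. Then $d(m+2)\geq2n$. Equality holds if and only if $f$ is equivalent to a form in Table~\ref{tab:norms}. In that case $f$ is totally Hessian and homaloidal.
\end{theorem}

\begin{proof}
Let $R$ be the localization of $\bC[x_1,\ldots,x_n]$ at the prime ideal $(f)$. It is a discrete valuation ring. By Segre's theorem, exactly $k=n-m-2$ diagonal entries of the Smith normal form of $H_f$ over $R$ are nonunits. Hence $f^k$ divides $h(f)$. Comparing degrees gives $dk\leq n(d-2)$, which is the stated inequality.

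Suppose that equality holds. Then $h(f)=cf^k$, so $f$ is totally Hessian. The valuations of the $k$ nonunit entries are positive and add up to $k$, so each of them equals one. Therefore $fH_f^{-1}$ has entries in $R$. By Cramer's rule, these entries also lie in $\bC[x_1,\ldots,x_n][1/f]$. Thus they are polynomials. By \eqref{eq:P}, the same holds for the entries of $P$. Proposition~\ref{prop:jordan} now shows that $f$ is homaloidal and is the norm of a simple Jordan algebra.

Conversely, every row of Table~\ref{tab:norms} satisfies $d(m+2)=2n$.
\end{proof}

\begin{example}
The discriminant of a binary cubic is a totally Hessian quartic in four variables. Its dual variety is the twisted cubic, so $d(m+2)=12$ while $2n=8$. Here the Hessian matrix has corank one along $V(f)$, but its determinant vanishes to order two. Theorem~\ref{thm:intro} shows that no such excess occurs for an irreducible totally Hessian cubic. Since this is not clear in advance, Theorem~\ref{thm:dual} does not imply the classification of cubics.
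\end{example}

\section{Affine Spheres and Einstein Metrics}\label{sec:real}

Now let $f$ be a cubic with real coefficients in $n\geq2$ variables. We call $f$ \emph{standard} if it is equivalent over $\bC$ to one of the five cubics in Theorem~\ref{thm:intro}. In particular, $n\in\{3,6,9,15,27\}$. Neither application below assumes convexity or completeness.

\subsection{Affine spheres}

A connected open subset of $\{f=1\}\subset\bR^n$ is a proper affine sphere centered at the origin if and only if $h(f)$ is a nonzero constant on it \cite{Fox16}.

\begin{corollary}
The level set $\{f=1\}$ contains a nonempty open subset that is a proper affine sphere centered at the origin if and only if $f$ is standard.
\end{corollary}

\begin{proof}
Suppose that $h(f)=c\neq0$ on such a subset. The form $h(f)^3-c^3f^n$ vanishes on the open cone over it, so it is zero. Theorem~\ref{thm:intro} applies. Conversely, the Hessian of a standard cubic is a nonzero constant on $\{f=1\}$.
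\end{proof}

\subsection{Tube domains}

Let $\Omega\subset\bR^n$ be a nonempty connected open set on which $f>0$ and $h(f)\neq0$. By \eqref{eq:logdet},
\[
\omega_f=-i\,\partial\bar\partial\log f(\operatorname{Im}z)
\]
is a pseudo-K\"ahler form on $\bR^n+i\Omega$. These are the special K\"ahler metrics with cubic prepotential. The role of Jordan algebras in the symmetric examples goes back to \cite{GST84}.

\begin{corollary}
The metric $\omega_f$ is Einstein if and only if $f$ is standard. In that case it is locally symmetric.
\end{corollary}

\begin{proof}
By \eqref{eq:logdet}, the Ricci form is $-i\,\partial\bar\partial\log|h(f)/f^n|$. Thus $\mathrm{Ric}=-\lambda\omega_f$ holds if and only if
\[
\psi=\log|h(f)|-(n-\lambda)\log f
\]
is an affine function on $\Omega$. The gradient of $\psi$ is rational and homogeneous of degree $-1$. It is constant only if it is zero. In that case Euler's identity gives $n=3(n-\lambda)$, and so $h(f)^3=cf^n$ with $c\neq0$. Conversely, this equation makes $\psi$ constant for $\lambda=2n/3$. The first claim now follows from Theorem~\ref{thm:intro}.

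Let $f$ be standard. Real translations and positive dilations preserve $\omega_f$, so it is enough to find a symmetry at each point $ie$ with $e$ real and $f(e)=1$. The matrix $P$ has polynomial entries; for $x_1x_2x_3$ it is $\operatorname{diag}(x_1^2,x_2^2,x_3^2)$. Proposition~\ref{prop:jordan} gives a Jordan algebra, defined over $\bR$, with unit $e$ and norm $f$. The map $z\mapsto-z^{-1}$ fixes $ie$ and has differential $-I$ there. Hua's identity for the norm \cite{FK94} gives
\[
f\bigl(\operatorname{Im}(-z^{-1})\bigr)=\frac{f(\operatorname{Im}z)}{|f(z)|^2},
\]
so this map is a local isometry.
\end{proof}

\section{Forms of Higher Degree}\label{sec:higher}

For cubics we used only the zero set of the Hessian, and not its multiplicities. From degree five on, the zero set is not enough.

\begin{proposition}\label{prop:higher}
For every $k\geq2$, the form
\[
f=x_1x_2\,(x_1^kx_3+x_2^kx_4)
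\]
of degree $k+3$ is unramified and has polar degree $k$.
\end{proposition}

\begin{proof}
Write $f=x_3F_1+x_4F_2$, where $F=(x_1^{k+1}x_2,\;x_1x_2^{k+1})$. Since $f$ is linear in $x_3$ and $x_4$, its Hessian is the square of the Jacobian determinant of $F$:
\[
h(f)=k^2(k+2)^2\,(x_1x_2)^{2k+2}.
\]
Thus $f$ is unramified. For generic $u$, the last two equations of $\nabla f(x)=u$ read $F=(u_3,u_4)$. They have $(k+1)^2-1=k(k+2)$ solutions. For each of these, the first two equations determine $x_3$ and $x_4$ uniquely. Every point of a general fiber of $\varphi_f$ accounts for $k+2$ solutions, so $\pdeg(f)=k$.
\end{proof}

These forms are not totally Hessian, because the last factor of $f$ does not divide $h(f)$. Hence they do not answer the question of Ciliberto, Russo and Simis. For irreducible forms, that question can be restated in terms of the Legendre transform.

\begin{corollary}
Let $f$ be irreducible with $h(f)\neq0$. Then $f$ is totally Hessian and homaloidal if and only if $g(\nabla f)=f^{\,d-1}$ for some form $g$.
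\end{corollary}

\begin{proof}
One direction is Proposition~\ref{prop:legendre}. Conversely, the first identity in \eqref{eq:legendre} implies the second, as in the proof of that proposition. So $\varphi_g$ is defined on $\varphi_f(U_f)$ and is a left inverse of $\varphi_f$. Hence $\varphi_f$ is injective and \'etale on $U_f$.
\end{proof}

We leave two cases open.

\begin{question}
Let $f$ be an irreducible totally Hessian form with $d\geq4$ and $d(m+2)>2n$. Is $f$ homaloidal? Is every reducible totally Hessian form of degree at least four homaloidal?
\end{question}

\end{document}
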